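\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\md}[1]{\ \ (\mathrm{mod}\ #1)}
\begin{document}

\title{Complete integrability of a four-dimensional generalization of the $S$-integrable $N$-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that Zenchuk's four-dimensional generalization of the $N$-wave equation, known so far as partially integrable, is completely integrable for generic data. The two arbitrary matrix functions thought to be missing from its solution space are not free: the constraints of the system imply two further first order equations. For all smooth initial data satisfying the constraints and a determinant condition, with no assumption of decay or smallness, we find the dressing data from linear equations and solve the Cauchy problem. The solution stays smooth exactly as long as a Fredholm determinant does not vanish. The construction extends to any number of independent variables and to an integral operator whose kernel has any finite dimension.
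\end{abstract}

\section{Introduction}

The (2+1)-dimensional $N$-wave equation is a basic $S$-integrable Partial Differential Equation (PDE). It is solved by a linear integral equation, through the dressing method \cite{ZSh,ZM} or the inverse scattering transform \cite{Kaup,FA,Nizh}. Equations linearized by a change of variables are called $C$-integrable \cite{Cal}. To go beyond three independent variables, Zenchuk and Santini \cite{ZS} let the integral operator of the dressing method have a nontrivial kernel, and fixed the resulting freedom by an {\it external dressing function}. They obtained $n$-dimensional PDEs with solutions depending on functions of $n-2$ variables.

Zenchuk \cite{Z} refined this algorithm and derived a four-dimensional system with quadratic nonlinearity which has both the $N$-wave equation and a $C$-integrable system as reductions. Its dressing solutions involve functions of three variables, but seemed to involve too few of them, so the system was classed as partially integrable (see also \cite{ZS3}). Other multidimensional versions of the $N$-wave equation were found later. Those of \cite{Z10,Z14,Z15} come with large families of solutions whose completeness is not established there, and the five-dimensional system of \cite{Z17} is $C$-integrable. We know of no further result on the system of \cite{Z}, which is the subject of this paper.

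The system involves $Q\times Q$ matrix fields $w^{(p)}$, $q^{(p)}$ ($p=1,2$), $v$ and $u$, depending on $x=(y_1,y_2,y_3,t)$. Its coefficients are determined by real linear functions $\xi_k(x)$ and $\eta_\alpha(x)=(\eta^1_\alpha,\eta^2_\alpha)$, $k,\alpha=1,\dots,Q$. For a constant vector field $X$, let $X\xi$ and $X\eta^s$ be the diagonal matrices with entries $X\xi_k$ and $X\eta^s_\alpha$, and put
\begin{equation}\label{D}
\begin{aligned}
D_Xw^{(p)}&=Xw^{(p)}-w^{(p)}(X\xi)v-\textstyle\sum_s q^{(p)}(X\eta^s)w^{(s)},\\
D_Xq^{(p)}&=Xq^{(p)}-w^{(p)}(X\xi)u-\textstyle\sum_s q^{(p)}(X\eta^s)q^{(s)},\\
D_Xv&=Xv-v(X\xi)v-\textstyle\sum_s u(X\eta^s)w^{(s)},\\
D_Xu&=Xu-v(X\xi)u-\textstyle\sum_s u(X\eta^s)q^{(s)}.
\end{aligned}
\end{equation}
After a linear change of the fields (Sec.\ref{S:four}), the system of \cite{Z} reads
\begin{equation}\label{sys4}
\begin{aligned}
(D_Xw^{(p)})_{\alpha l}&=0 &&\text{whenever } X\eta_\alpha=0,\ X\xi_l=0,\\
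(D_Xq^{(p)})_{\alpha\beta}&=0 &&\text{whenever } X\eta_\alpha=0,\\
(D_Xv)_{kl}&=0 &&\text{whenever } X\xi_k=X\xi_l=0,\ k\ne l,\\
(D_Xu)_{k\beta}&=0 &&\text{whenever } X\xi_k=0 .
\end{aligned}
\end{equation}
The diagonal of $v$ drops out of all equations and is disregarded. Each entry has one evolution equation. The equations with $X$ tangent to the hyperplane $t=0$ are the {\it constraints}.

According to the count in \cite{Z}, the initial data contain two arbitrary matrix functions of three variables, three of two variables and one of one variable. The dressing algorithm there supplies one, two and one, respectively. We show that the second count is the correct one. Let $\kappa_{k\gamma}$ be the Jacobian of $(\xi_k,\eta^1_\gamma,\eta^2_\gamma)$ with respect to $(y_1,y_2,y_3)$. Wherever
\begin{equation}\label{nondeg4}
\det(u_{k\gamma})\ \det(\kappa_{k\gamma}u_{k\gamma})\ne0,
\end{equation}
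the constraints imply two more matrix equations,
\begin{equation}\label{hidden}
(D_{X_1}w^{(2)}-D_{X_2}w^{(1)})_{\alpha l}=0,\qquad
(D_{X_1}q^{(2)}-D_{X_2}q^{(1)})_{\alpha\beta}=0 .
\end{equation}
Here $X_1,X_2$ are tangent to $t=0$ and satisfy $X_p\eta^s_\alpha=\delta_{ps}$; in the first equation also $X_p\xi_l=0$.

Our main result goes beyond counting functions. Take any smooth initial data which satisfy the constraints, with (\ref{nondeg4}) holding on a dense set (for real-analytic data, at one point). Then the Cauchy problem for (\ref{sys4}) is solved by linear equations alone, and its domain of existence is found exactly. We prove this in any dimension, and also treat kernels of higher dimension, a case left open in \cite{Z}.

Several of the tools are known. The integral equation is of Zakharov--Shabat type \cite{ZSh}, with an external dressing function as in \cite{ZS,Z}. The direct transform uses Volterra transformation operators, as in Nizhnik's theory of hyperbolic systems \cite{Nizh}. The Lemma in the Appendix is a linear version of Darboux's theorem on overdetermined systems \cite{Dar,BJK}. The formula for the general solution is a binary Darboux transformation \cite{MS} whose constants are replaced by functions, a device familiar from equations with self-consistent sources \cite{ZMS,CDM}.

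In Sec.\ref{S:PDE} we write the system in $n$ dimensions, describe the dressing and collect the results in a Proposition. Sec.\ref{S:sol} discusses particular solutions and the richness of the solution space. Conclusions are given in Sec.\ref{S:concl}, and the Proposition is proved in the Appendix, Sec.\ref{S:app}.

\section{First order nonlinear PDEs and their dressing}\label{S:PDE}

Let $x=(y_1,\dots,y_{n-1},t)\in\RR^n$. We write $\RR^m$ for the span of the first $m$ axes, and $H=\RR^{n-1}$ for the hyperplane $t=0$. The fields are smooth and may be complex. There are indices of two kinds, $k,l,m=1,\dots,N$ and $\alpha,\beta,\gamma=1,\dots,M$; the letters $i,j,b$ run over both kinds. Fix $r$ with $1\le r\le n-2$, and real linear functions $\xi_k=y_1+\dots$ and $\eta_\alpha=(\eta_\alpha^1,\dots,\eta^r_\alpha)$ in general position:

\medskip\noindent
(G) {\it $(\xi_k,\xi_l)$, $k\neq l$, are coordinates on $\RR^2$; $\eta_\alpha$ are coordinates on $\RR^r$; and $(\eta_\alpha,\xi_l)$ are coordinates on $\RR^{r+1}$.}
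\medskip

Put $\ell_k=\xi_k$ and $\ell_\alpha=\eta_\alpha$. Let $E_i$ be the span of the differentials $d\ell^p_i$ of the components of $\ell_i$, and let $E'_l=E_l$, $E'_\beta=0$. A congruence modulo a space of covectors means a congruence modulo the ideal which it generates.

The fields $v$ ($N\times N$), $u$ ($N\times M$), $w^{(p)}$ ($M\times N$) and $q^{(p)}$ ($M\times M$), $p=1,\dots,r$, form a single matrix of 1-forms:
\begin{equation}\label{A}
A=\begin{pmatrix} d\xi\, v& d\xi\, u\\ \hat w&\hat q\end{pmatrix},\qquad
\hat w=\sum_p d\eta^p\,w^{(p)},\qquad \hat q=\sum_p d\eta^p\,q^{(p)},
\end{equation}
where $d\xi$ and $d\eta^p$ are diagonal. Thus $A_{ij}=\sum_p a^{(p)}_{ij}d\ell_i^p$; we omit $p$ when $i=k$. The $n$-dimensional form of (\ref{sys4}) is
\begin{equation}\label{sys}
D^{(p)}_{ij}:=da^{(p)}_{ij}-\sum_b a^{(p)}_{ib}A_{bj}\equiv0\md{E_i+E'_j},\qquad (i,j)\ne(k,k).
\end{equation}
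For $M=0$ this is the hierarchy of the (2+1)-dimensional $N$-wave equation.

The curvature $\Theta=dA+A\wedge A$ has entries $\Theta_{ij}=\sum_pD^{(p)}_{ij}\wedge d\ell^p_i$. Hence, for a solution of (\ref{sys}),
\begin{equation}\label{F}
\Theta_{ij}\equiv F_{ij}\md{E'_j},\qquad F_{kj}=0,\qquad F_{\alpha j}\in\Lambda^2E_\alpha .
\end{equation}
The {\it completed system} is
\begin{equation}\label{comp}
(dA+A\wedge A)_{ij}\equiv0\md{E'_j}\quad\text{for all } i,j.
\end{equation}
By Cartan's lemma it implies (\ref{sys}), so it consists of (\ref{sys}) and the equations $F_{\alpha j}=0$. The constraints of either system are its pull-back to $H$.

For $r=2$ we write $F_{\alpha j}=f_{\alpha j}\varepsilon_\alpha$ with $\varepsilon_\alpha=d\eta^1_\alpha\wedge d\eta^2_\alpha$. Then $f_{\alpha l}$ and $f_{\alpha\beta}$ are the left sides of (\ref{hidden}).

\subsection{The four-dimensional system}\label{S:four}

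We identify (\ref{sys4}) with the system in item (c) of the Proposition of \cite{Z}. In terms of the constants used there, put $R_{\gamma k}=R^{(1k)}_{\gamma1}$ and
\[
\xi_k=y_1+B^{(k3)}_1y_2+B^{(k4)}_1y_3+B_1^{(k5)}t,\qquad
\eta^p_\alpha=y_1+{\cal P}^{(3p)}_\alpha y_2+{\cal P}^{(4p)}_\alpha y_3+{\cal P}^{(5p)}_\alpha t .
\]
Condition (G) says just that the coefficients of the time derivatives in \cite{Z} are nonzero.

In each equation of \cite{Z} the derivative terms form a constant vector field $X$. The determinants defining the coefficients $s$ show that $X$ annihilates the functions listed in (\ref{sys4}). For each entry, the fields $X$ of the evolution equation and of the constraints span all such vector fields. The determinants defining the coefficients $T$ are
\begin{align*}
T^{(wwv)},\ T^{(qwu)},\ T^{(vvv)},\ T^{(uvu)}&:\quad -X\xi_\gamma,\\
T^{(wqv)},\ T^{(qqu)},\ T^{(vuv)},\ T^{(uuu)}&:\quad -R_{\gamma\delta}\,X\xi_\delta,\\
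T^{(wqw;s)},\ T^{(qqq;s)},\ T^{(vuw;s)},\ T^{(uuq;s)}&:\quad -X\eta^s_\gamma,
\end{align*}
where $\gamma,\delta$ are the summation indices of \cite{Z}. Denote by $\tilde v$, $\tilde w^{(p)}$ the fields called $v$, $w^{(p)}$ there, and set
\[
v=uR-\tilde v,\qquad w^{(p)}=q^{(p)}R-\tilde w^{(p)} .
\]
The equations for $u$ and $q^{(p)}$ are then those of (\ref{sys4}), and the other two are the entries of
\[
X\tilde w^{(p)}=w^{(p)}(X\xi)\tilde v+\sum_sq^{(p)}(X\eta^s)\tilde w^{(s)},\qquad
X\tilde v=v(X\xi)\tilde v+\sum_su(X\eta^s)\tilde w^{(s)} .
\]
A field $X$ admissible for $w^{(p)}_{\alpha l}$ is admissible for the whole row $\alpha$ of $q^{(p)}$. One admissible for $v_{kl}$ is admissible for the row $k$ of $u$. Subtracting the last two equations from those for $q^{(p)}R$ and $uR$ therefore gives (\ref{sys4}), and this step is reversible. So the system of \cite{Z} is (\ref{sys}) with $n=4$, $r=2$, $M=N=Q$.

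\subsection{Nontrivial kernel. Complete integrability}\label{S:prop}

The {\it dressing data} are smooth functions $K_{ij}(z,s)$, where $z\in\RR$ for $i=k$ and $z\in\RR^r$ for $i=\alpha$. The argument $s\in\RR$ is present only for $j=l$, so $K_{i\beta}(z,\xi_\beta)$ below means $K_{i\beta}(z)$. We normalize the data by $K_{\alpha\beta}(0)=0$ and consider the linear equation
\begin{equation}\label{GLM}
U_{ij}(z;x)=K_{ij}(z,\xi_j)+\sum_m\int_0^{\xi_m}K_{im}(z,s)U_{mj}(s;x)\,ds+\sum_\gamma K_{i\gamma}(z)U_{\gamma j}(\eta_\gamma;x),
\end{equation}
in which $\xi_m=\xi_m(x)$ and $\eta_\gamma=\eta_\gamma(x)$. For the $j$-th column we abbreviate it as $(1-\hat K_x)U_{\cdot j}=K_{\cdot j}(\cdot,\xi_j)$.

Near $x=0$ the equations with $i=k$ have an $M$-dimensional kernel, because they leave the numbers $U_{\gamma j}(\eta_\gamma;x)$ free. The equations with $i=\alpha$ at $z=\eta_\alpha$ fix these numbers, so $K_{\alpha j}$ is the external dressing function. In the matrix count of \cite{Z}, $N=Q$ and $M=dQ$ correspond to $\dim\ker\hat\Psi=d$.

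Restrict (\ref{GLM}) to $z=\lambda\xi_k(x)$, $0\le\lambda\le1$, and to $z=\eta_\alpha(x)$. This gives a closed system of $N$ Fredholm equations on $[0,1]$ and $M$ algebraic equations, with coefficients smooth in $x$. Its solution determines $U$ for all $z$ through (\ref{GLM}). Let $\tau(x)$ be its Fredholm determinant. Then $\tau(0)=1$, and where $\tau\neq0$ eq.(\ref{GLM}) has a unique solution, smooth in $(z,x)$. The fields are defined by
\begin{equation}\label{fields}
a_{kj}(x)=U_{kj}(\xi_k(x);x),\qquad a^{(p)}_{\alpha j}(x)=(\partial_{z_p}U_{\alpha j})(\eta_\alpha(x);x).
\end{equation}

We need two definitions. For $M=N$, a matrix $u$ is {\it nondegenerate} if $\det u\ne0$ and the equations
\begin{equation}\label{nondeg}
d\xi_k\wedge\sum_\gamma u_{k\gamma}\omega_\gamma=0\ \text{ on } H,\qquad k=1,\dots,N,\qquad \omega_\gamma\in\Lambda^2E_\gamma,
\end{equation}
have only the zero solution. The unit matrix is nondegenerate by (G), so the degenerate matrices form a proper algebraic subset. For $n=4$, $r=2$ the condition is (\ref{nondeg4}).

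Next, for each space $L$ in the list
\begin{equation}\label{list}
0,\quad E_k,\quad E_k+E_l,\quad E_\alpha,\quad E_\alpha+E_l,
\end{equation}
choose a constant vector $X_L=\partial_t+\sum_\nu c_\nu\partial_{y_\nu}$ annihilated by $L$. Let $c$ exceed the lengths of all the vectors $(c_\nu)$. An open set $\Omega\supset H$ is {\it causal} if, together with $(y,t)$, it contains all $(y',t')$ with $t'$ between $0$ and $t$ and $|y'-y|\le c|t-t'|$. The slabs $|t|<T$ are causal, and every open neighbourhood of $H$ contains a largest causal subset.

\medskip\noindent
{\bf Proposition.} Let (G) hold. Then:

\medskip\noindent
a) {\it Hidden constraints.} Let $M=N$. Consider a solution of (\ref{sys}), or initial data satisfying its constraints. Then $F_{\alpha j}=0$ near every point at which $u$ is nondegenerate. For any $M$ and $N$, a solution of (\ref{sys}) in a causal domain with $F_{\alpha j}=0$ on $H$ solves (\ref{comp}) in the whole domain.

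\medskip\noindent
b) {\it Dressing.} For any dressing data, the fields (\ref{fields}) solve (\ref{comp}) on the set $\tau\ne0$.

\medskip\noindent
c) {\it Cauchy problem.} Let smooth initial data on $H$ satisfy the constraints of (\ref{comp}). By solving linear equations on $H$ one obtains dressing data such that $\tau\neq0$ on $H$ and the fields (\ref{fields}) take the given initial values. The Cauchy problem for (\ref{comp}) has a smooth solution in a causal domain $\Omega$ if and only if $\tau\ne0$ in $\Omega$, and that solution is (\ref{fields}). Every germ of a solution of (\ref{comp}) at the origin also has the form (\ref{fields}).

If $M=N$, the data satisfy the constraints of (\ref{sys}), and $u$ is nondegenerate on a dense subset of $H$, then the same conclusions hold for the Cauchy problem for (\ref{sys}).

\medskip\noindent
d) {\it General solution.} The germs of solutions of (\ref{comp}) at the origin correspond one-to-one to the germs of solutions of the triangular system
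\begin{equation}\label{tri}
\begin{aligned}
dv^0_{kl}&\equiv (v^0d\xi\, v^0)_{kl}&&\md{E_k+E_l},\quad k\ne l,\\
d\chi_{k\beta}&\equiv (v^0d\xi\,\chi)_{k\beta}&&\md{E_k},\\
dY_{\alpha l}&\equiv (Yd\xi\, v^0)_{\alpha l}&&\md{E_\alpha+E_l},\\
d\Xi_{\alpha\beta}&\equiv-(Yd\xi\,\chi)_{\alpha\beta}&&\md{E_\alpha},
\end{aligned}
\end{equation}
normalized by $Y=0$ on $\RR^1$ and $\Xi(0)=I$. The correspondence is
\begin{equation}\label{BDT}
\begin{gathered}
u=\chi\,\Xi^{-1},\qquad v=v^0+uY,\qquad \hat q=-(d\Xi+Yd\xi\,\chi)\,\Xi^{-1},\\
\hat w_{\alpha l}\equiv(dY-Yd\xi\,v^0+\hat q\,Y)_{\alpha l}\md{E_l}.
\end{gathered}
\end{equation}
Subject to the normalization, the restrictions of $Y$ to $\RR^{r+1}$, of $\Xi$ to $\RR^r$, of $v^0$ to $\RR^2$ and of $\chi$ to $\RR^1$ are arbitrary, and they determine the solution.

\medskip\noindent
e) {\it The case $Q=2$.} Let $n=4$ and $r=M=N=2$. Suppose $\varepsilon_1\wedge\varepsilon_2\ne0$ and $\varepsilon_\alpha\wedge d\xi_1\wedge d\xi_2\ne0$ for $\alpha=1,2$. Then every real-analytic solution of (\ref{sys}) in a connected domain, degenerate or not, has the following form. Some of the fields solve completed systems with $M,N\le2$. The others vanish, or satisfy linear equations whose coefficients are fields found before.

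\paragraph{Proof:} see the Appendix, Sec.\ref{S:app}.

\section{Solutions}\label{S:sol}

\subsection{Solutions with $u=0$}\label{S:u0}

Let $n=4$, $r=2$, $M=N=Q$. Some nondegeneracy assumption is necessary in item (a). Indeed, if $v=u=q^{(p)}=0$, then $w^{(1)}_{\alpha l}$ and $w^{(2)}_{\alpha l}$ may be unrelated functions of $(\eta_\alpha,\xi_l)$, and (\ref{hidden}) fails in general.

The solutions with $u=0$ are nevertheless easy to describe. The field $v$ solves the $N$-wave hierarchy, the fields $q^{(p)}$ solve a closed system, and the equations for $w^{(p)}$ are linear. It is shown in Sec.\ref{A:a} that every solution of (\ref{sys4}) satisfies
\begin{equation}\label{B2}
\sum_\gamma q^{(p)}_{\alpha\gamma}f_{\gamma\beta}\ \varepsilon_\alpha\wedge\varepsilon_\gamma=0,\qquad p=1,2 .
\end{equation}
Suppose $Q\ge2$ and $\varepsilon_\alpha\wedge\varepsilon_\gamma\ne0$ for $\alpha\neq\gamma$. If $q^{(1)}$ is a cyclic permutation matrix, (\ref{B2}) forces $f_{\gamma\beta}=0$. Hence it does so for all $q$ outside a proper algebraic set. For $u=0$ this means $d\hat q+\hat q\wedge\hat q=0$, so locally
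\[
q^{(p)}_{\alpha\beta}=-\sum_\gamma\frac{\partial\Xi_{\alpha\gamma}}{\partial\eta^p_\alpha}\,(\Xi^{-1})_{\gamma\beta},\qquad \Xi_{\alpha\gamma}=\Xi_{\alpha\gamma}(\eta_\alpha).
\]
Thus the $C$-integrable reduction of \cite{Z}, taken together with its constraint, also has no generic solutions other than the linearizable ones.

\subsection{Degenerate kernel}

Let $K_{ij}(z,s)=C_i(z)\Phi_j(s)$, where the $C_i$ are rows and the $\Phi_j$ are columns of a common length, $\Phi_\beta$ is constant, and $C_\alpha(0)=0$. Put
\[
\Delta=I-\sum_m\int_0^{\xi_m}\Phi_m(s)C_m(s)\,ds-\sum_\gamma\Phi_\gamma C_\gamma(\eta_\gamma).
\]
Then $U_{ij}=C_i(z)\Delta^{-1}\Phi_j(\xi_j)$ and $\tau=\det\Delta$, and
\begin{align*}
v_{kl}&=C_k(\xi_k)\Delta^{-1}\Phi_l(\xi_l),& u_{k\beta}&=C_k(\xi_k)\Delta^{-1}\Phi_\beta,\\
w^{(p)}_{\alpha l}&=\partial_pC_\alpha(\eta_\alpha)\Delta^{-1}\Phi_l(\xi_l),& q^{(p)}_{\alpha\beta}&=\partial_pC_\alpha(\eta_\alpha)\Delta^{-1}\Phi_\beta .
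\end{align*}

These formulae show that smooth data can blow up. Take $n=4$, $r=M=2$ and $\varepsilon_1\wedge\varepsilon_2\neq0$, with scalars $C_k=0$, $\Phi_j=1$. Choose $z_1,z_2\neq0$ so that the point $\eta_1=z_1$, $\eta_2=z_2$ is not on $H$. Let $C_\alpha\ge0$ be supported very near $z_\alpha$, with maximum $2/3$ at $z_\alpha$. Then $\Delta\ge1/3$ on $H$, while $\Delta=-1/3$ at the chosen point. So $\mathrm{tr}\,\hat q=-d\log\Delta$ becomes unbounded.

On the other hand, let the dressing data, degenerate or not, satisfy
\[
\sup_{i,z}\Big(\sum_m\int_{\RR}|K_{im}(z,s)|\,ds+\sum_\gamma|K_{i\gamma}(z)|\Big)<1 .
\]
Then $\hat K_x$ is a contraction for every $x$, and the solution is smooth on all of $\RR^n$.

\subsection{Richness of the solution space}

By items (a) and (d), a local solution of (\ref{sys4}) with nondegenerate $u(0)=\chi(0)$ is fixed by the following free matrix data: one function of three variables ($Y$), two functions of two variables ($v^0$ and $\Xi$), and one function of one variable ($\chi$). This is the number of functions which the dressing of \cite{Z} supplies.

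The initial values of $w^{(1)}$ and $w^{(2)}$ cannot be prescribed independently. For instance, let both vanish at the origin, with $X_1w^{(2)}_{\alpha l}\ne X_2w^{(1)}_{\alpha l}$ there. Then the first equation in (\ref{hidden}) is violated, so the constraints have no solution with nondegenerate $u(0)$. The obstruction is the identity (\ref{B1}) below. It is quadratic in the fields and is therefore invisible in the small field limit.

For $r=n-2$ the free data of (\ref{comp}) contain $MN$ scalar functions of $n-1$ variables. Commuting flows are obtained by adding new independent variables to $\xi_k$ and $\eta_\alpha$ while keeping $K$ fixed.

\section{Conclusions}\label{S:concl}

We have obtained the following results for the system of \cite{Z}.
\begin{enumerate}
\item Under the generic condition (\ref{nondeg4}), its constraints imply the equations (\ref{hidden}). These account for the two functions which seemed to be missing.
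\item Its Cauchy problem with generic smooth data is solved by a linear direct transform and the linear equation (\ref{GLM}). The zeros of $\tau$ determine the lifespan exactly.
\item The completed system (\ref{comp}) is integrable in the same sense for all smooth data, in every dimension $n\geq 3$ and for every dimension of the kernel.
\end{enumerate}
Item (d) also shows where the integrability comes from. The only nonlinear equation in (\ref{tri}) is the classical $N$-wave hierarchy, and the additional dimensions enter through linear equations and the substitution (\ref{BDT}). The system is thus of mixed $S$- and $C$-integrable type.

Two questions are not settled here. For $Q\ge3$ we have not classified the solutions which are degenerate everywhere, beyond Sec.\ref{S:u0}. We also make no claim about the evolution equations of \cite{Z} with the constraints removed.

\section{Appendix: proof of the Proposition}\label{S:app}

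\subsection{Overdetermined linear systems}

We use the following standard fact. Consider a system $X_j\varphi_j=\sum_ic_{ij}\varphi_i+g_j$ with smooth coefficients and constant vectors $X_j$ transversal to a hyperplane. It has a unique smooth solution with given values on that hyperplane, and the solution depends smoothly on parameters. It is found by integrating along the $X_j$ and iterating, so this holds in the whole space, for germs, and in a causal domain if the $X_j$ are among the $X_L$.

\medskip\noindent
{\bf Lemma.} {\it Let $\cal D$ be $\RR^m$, $m\le n-1$, or a causal domain. Let $L_j$ be spaces from the list (\ref{list}) with $\dim L_j\le\dim{\cal D}$, and let $B$ be a matrix of smooth 1-forms on $\cal D$. The system
\begin{equation}\label{lin}
d\varphi_j\equiv\sum_i\varphi_iB_{ij}\md{L_j},
\end{equation}
with $\varphi_j$ prescribed on $\RR^{\dim L_j}$, has at most one smooth solution. If
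\begin{equation}\label{cc}
L_i\wedge B_{ij}\equiv0,\qquad (dB+B\wedge B)_{ij}\equiv0\md{L_j},
\end{equation}
then it has exactly one, which depends smoothly on parameters. The same holds for germs.}

\paragraph{Proof:} We pass from $\RR^m$ to $\RR^{m+1}$, starting with $m=0$. In a causal domain the last step is from $H$ to $\cal D$. If $\dim L_j>m$, then $\varphi_j$ is prescribed on $\RR^{m+1}$ and its equation is empty there. Otherwise, by (G), $L_j$ annihilates a vector $X_j\in\RR^{m+1}\setminus\RR^m$; in the step from $H$ we take $X_{L_j}$. The equations $X_j\varphi_j=\sum_i\varphi_iB_{ij}(X_j)$ determine $\varphi$ on $\RR^{m+1}$. This proves uniqueness.

Now assume (\ref{cc}) and put $\rho_j=d\varphi_j-\sum_i\varphi_iB_{ij}$. Then
\begin{equation}\label{res}
d\rho_j\equiv-\sum_i\rho_i\wedge B_{ij}\md{L_j}.
\end{equation}
By the first condition in (\ref{cc}), the right side depends only on the classes of $\rho_i$ modulo $L_i$. Since $\rho_j(X_j)=0$, the class of $\rho_j$ is determined by the functions $\rho_j(Z)$, where $Z$ runs over a basis of the vectors in $\RR^m$ annihilated by $L_j$. Evaluating (\ref{res}) on $(X_j,Z)$ expresses $X_j\rho_j(Z)$ linearly through these functions. They vanish on $\RR^m$ by induction, hence on $\RR^{m+1}$. $\square$

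\medskip
On $H$ the proof works in any affine coordinates for which each $L_j$ restricts injectively to the span of the first $\dim L_j$ axes.

\subsection{Item (a)}\label{A:a}

The Bianchi identity reads $d\Theta=\Theta\wedge A-A\wedge\Theta$. Both $\Theta_{il}-F_{il}$ and $A_{lj}$ are multiples of $d\xi_l$. So (\ref{F}) gives, for any solution of (\ref{sys}),
\begin{equation}\label{Bi}
dF_{ij}\equiv\sum_bF_{ib}\wedge A_{bj}-\sum_\gamma A_{i\gamma}\wedge F_{\gamma j}\md{E'_j}.
\end{equation}
The same derivation applies on $H$ to data satisfying the constraints. For $(i,j)=(k,\beta)$ we get
\begin{equation}\label{B1}
d\xi_k\wedge\sum_\gamma u_{k\gamma}F_{\gamma\beta}=0 .
\end{equation}
Nondegeneracy is an open condition. So near a point where $u$ is nondegenerate, all $F_{\gamma\beta}$ vanish. Once they vanish on an open set, (\ref{Bi}) with $(i,j)=(\alpha,\beta)$ becomes
\begin{equation}\label{B3}
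\sum_l(F_{\alpha l}\wedge d\xi_l)\,u_{l\beta}=0 .
\end{equation}
Since $\det u\neq0$, we have $F_{\alpha l}\wedge d\xi_l=0$, and $F_{\alpha l}=0$ by (G).

For the second statement, contract (\ref{Bi}), $i=\alpha$, with $X=X_L$ for $L=E_\alpha+E'_j$. The left side becomes $XF_{\alpha j}$. By (G), an element of $\Lambda^2E_\alpha$ is determined by its class modulo $E'_j$. So the $F_{\alpha j}$ satisfy a homogeneous linear system of the standard type. If they vanish on $H$, they vanish in the causal domain.

Finally, let $r=2$ and multiply (\ref{Bi}), $(i,j)=(\alpha,\beta)$, by $d\eta^p_\alpha$. Only the last sum survives, and this gives (\ref{B2}).

\subsection{Item (b)}

Differentiate (\ref{GLM}) in $x$ at fixed $z$. With $A$ defined by (\ref{fields}), we obtain
\[
(1-\hat K_x)\,dU_{\cdot j}\equiv\sum_bK_{\cdot b}(\cdot,\xi_b)A_{bj}=(1-\hat K_x)\sum_bU_{\cdot b}A_{bj}\md{E'_j}.
\]
Where $\tau\ne0$, it follows that every row $\psi=U_{i\cdot}(z;\cdot)$ satisfies
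\begin{equation}\label{Lax}
d\psi_j\equiv\sum_b\psi_bA_{bj}\md{E'_j}.
\end{equation}
We call the solutions of (\ref{Lax}) {\it eigenfunctions}. The $z$-derivatives of the rows are eigenfunctions too. By the chain rule, $D_{kj}\equiv0$ modulo $E_k+E'_j$, and
\[
D^{(p)}_{\alpha j}\equiv\sum_s(\partial_{z_p}\partial_{z_s}U_{\alpha j})(\eta_\alpha;x)\,d\eta^s_\alpha\md{E'_j}.
\]
The second derivatives are symmetric, so $\Theta_{ij}=\sum_pD^{(p)}_{ij}\wedge d\ell^p_i\equiv0$ modulo $E'_j$.

\subsection{Item (c)}\label{A:c}

Let $A$ solve (\ref{comp}) on $\cal D$, where $\cal D$ is $H$ or a causal domain. The system (\ref{Lax}) satisfies (\ref{cc}). By the Lemma, an eigenfunction is determined by the values $\psi_l|_{\RR^1}$ and $\psi_\beta(0)$, and these are arbitrary. In particular, every eigenfunction on $\RR^2$ or on $H$ extends uniquely to $\cal D$. We first construct eigenfunctions $U_{i\cdot}(z;\cdot)$ which satisfy (\ref{fields}).

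\paragraph{Step 1: the rows $i=k$.} Fix $k$ and $z\in\RR$, and use the coordinates $\zeta=\xi_k-z$, $y=y_2$ on $\RR^2$. For $j\ne k$, let $X_j=\partial_\zeta+c_j\partial_y$ be annihilated by $E'_j$, with $c_\beta=0$. Consider the Goursat problem
\begin{align*}
X_j\psi_j&=\sum_b\psi_bA_{bj}(X_j),&\psi_j|_{\zeta=0}&=a_{kj}\qquad(j\ne k),\\
\partial_y\psi_k&=\sum_{b\ne k}\psi_bA_{bk}(\partial_y),&\psi_k|_{y=0}&=0 .
\end{align*}
Integrate the last equation in $y$. Insert the result into the others, integrated along $X_j$ from $\zeta=0$. On each rhombus $|y|+c'|\zeta|\le\mathrm{const}$, with $c'>\max|c_j|$, this gives a closed system of Volterra type in $\zeta$. Its $\nu$-th iterate is bounded by $C^{\nu+1}|\zeta|^\nu/\nu!$. The derivatives satisfy inhomogeneous systems of the same type. Hence there is a unique solution on $\RR^2$, smooth in $(z,\zeta,y)$.

Of the equations (\ref{Lax}) on $\RR^2$, only $\rho_\beta(\partial_y)=0$ remains to be checked. Each $\rho_l$ is a multiple of $d\xi_l$, and $\rho_\gamma(\partial_\zeta)=0$. So (\ref{res}) gives
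\[
\partial_\zeta\,\rho_\beta(\partial_y)=\sum_\gamma\rho_\gamma(\partial_y)A_{\gamma\beta}(\partial_\zeta).
\]
At $\zeta=0$ we have $\rho_\beta(\partial_y)=D_{k\beta}(\partial_y)=0$. Thus $\psi$ is an eigenfunction on $\RR^2$. Let $U_{k\cdot}(z;x)$ be its extension to $\cal D$.

By (\ref{sys}) and (\ref{Lax}), the differences $\delta_j=U_{kj}(\xi_k(x);x)-a_{kj}(x)$, $j\ne k$, satisfy
\[
d\delta_j\equiv\sum_{b\ne k}\delta_bA_{bj}\md{E_k+E'_j}.
\]
They vanish on $\RR^2$, hence on $\cal D$ by the Lemma. This is the first formula in (\ref{fields}).

\paragraph{Step 2: the rows $i=\alpha$.} Let $\psi^\alpha$ be the eigenfunction with $\psi^\alpha_l=0$ on $\RR^1$ and $\psi_\beta^\alpha(0)=\delta_{\alpha\beta}$. Let $e$ span the kernel of $\eta_\alpha$ in $\RR^{r+1}$; by (G), $\xi_l(e)\neq0$ for all $l$. For $z\in\RR^r$, let $x(z)$ be the point of $\RR^r$ where $\eta_\alpha=z$. Apply the Lemma on $H$ with origin $x(z)$ and first axis $e$. It gives an eigenfunction $U_{\alpha\cdot}(z;\cdot)$, smooth in $z$, with
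\[
U_{\alpha l}=\psi^\alpha_l\ \text{ on the line } x(z)+\RR e,\qquad U_{\alpha\beta}=\psi_\beta^\alpha-\delta_{\alpha\beta}\ \text{ at } x(z).
\]
Extend it to $\cal D$ and put $\delta_j=U_{\alpha j}(\eta_\alpha(x);x)-\psi^\alpha_j(x)+\delta_{\alpha j}$. Then
\begin{equation}\label{del}
d\delta_j\equiv\sum_b\delta_bA_{bj}+\sum_p(\partial_{z_p}U_{\alpha j})(\eta_\alpha;x)\,d\eta^p_\alpha-A_{\alpha j}\md{E'_j}.
\end{equation}
Modulo $E_\alpha+E'_j$ this is a homogeneous system of the form (\ref{lin}). By construction, $\delta_l=0$ on $\RR^{r+1}$ and $\delta_\beta=0$ on $\RR^r$. So $\delta=0$ on $\cal D$. Since $E_\alpha\cap E'_j=0$, eq.(\ref{del}) now gives the second formula in (\ref{fields}).

\paragraph{Step 3: the dressing data.} For a row $h$ consisting of smooth functions $h_l(s)$ and constants $h_\beta$, define
\[
(Wh)_j(x)=h_j(\xi_j)+\sum_m\int_0^{\xi_m}h_m(s)U_{mj}(s;x)\,ds+\sum_\gamma h_\gamma U_{\gamma j}(\eta_\gamma;x).
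\]
By Step 2, the terms containing the constants $h_\gamma$ add up to the eigenfunction $\sum_\gamma h_\gamma\psi^\gamma$. Let $\varphi$ be the sum of the other terms. By Step 1, modulo $E'_j$,
\[
d\varphi_j\equiv\sum_mh_m(\xi_m)A_{mj}+\sum_{m,b}\int_0^{\xi_m}h_m(s)U_{mb}(s;x)\,ds\ A_{bj}=\sum_b\varphi_bA_{bj}.
\]
So $Wh$ is an eigenfunction. Its data are $(Wh)_\beta(0)=h_\beta$ and, at the point $y$ of $\RR^1$,
\[
(Wh)_l(y)=h_l(y)+\sum_m\int_0^yh_m(s)U_{ml}(s;y)\,ds .
\]
This Volterra operator is invertible on smooth functions. Hence every eigenfunction equals $Wh$ for a unique $h$.

Define $K$ by $U_{i\cdot}(z;\cdot)=WK_{i\cdot}(z,\cdot)$. This identity is eq.(\ref{GLM}), valid for all $x\in{\cal D}$. The data $K$ are smooth, and $K_{\alpha\beta}(0)=U_{\alpha\beta}(0;0)=0$. They have been obtained from linear equations which involve only the restriction of $A$ to $H$.

\paragraph{Step 4: $\tau\ne0$ on $\cal D$.} Join the origin to a given point by a smooth path $x(\theta)$ in $\cal D$. Consider $\hat K=\hat K_{x(\theta)}$ on the Banach space of columns $h_i(z)$ of class $C^2$ on closed balls centred at $0$ and containing all the points $\ell_i(x(\theta))$. The operator $\hat K$ is compact and is of class $C^1$ in $\theta$ in the operator norm. Its fixed vectors correspond to those of the restricted Fredholm system, so $1-\hat K$ is invertible exactly when $\tau\neq0$.

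As long as $\tau\neq0$, the inverse $\hat G=(1-\hat K)^{-1}$ satisfies $\hat G'=(\hat G\hat K')\hat G$, where the prime denotes $d/d\theta$. By (\ref{GLM}),
\[
\hat G\hat K'h=\sum_mU_{\cdot m}(\cdot;x)\,h_m(\xi_m)\,\xi_m'+\sum_\gamma U_{\cdot\gamma}(\cdot;x)\,\nabla h_\gamma(\eta_\gamma)\cdot\eta'_\gamma .
\]
This operator is bounded uniformly along the path, because $U$ is smooth on all of $\cal D$. By Gronwall's inequality, $\|\hat G\|$ stays bounded up to the first zero of $\tau$. But the norm of an inverse tends to infinity as one approaches a non-invertible operator. So $\tau$ has no zero on the path.

\paragraph{Step 5: conclusion.} Apply Steps 1--4 to the initial data, with ${\cal D}=H$. We obtain $K$ such that $\tau\ne0$ on $H$ and (\ref{fields}) reproduces the data. By item (b), these fields solve the Cauchy problem wherever $\tau\ne0$.

Conversely, suppose a smooth solution exists in a causal domain $\Omega$. Steps 1--4 with ${\cal D}=\Omega$ lead to the same $K$. They show that $\tau\neq0$ in $\Omega$ and that the solution is (\ref{fields}).

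Steps 1--3 apply unchanged to germs at $z=0$, $x=0$. The resulting germ of $K$ may be extended in any smooth way, since the fields near $x=0$ involve $K$ only near the origin.

Finally, let the data satisfy the constraints of (\ref{sys}), with $u$ nondegenerate on a dense subset of $H$. By item (a) and continuity, $F_{\alpha j}=0$ on $H$. So the data satisfy the constraints of (\ref{comp}). By item (a) again, any solution of (\ref{sys}) with these data in a causal domain solves (\ref{comp}).

\subsection{Item (d)}

Put
\[
g=\begin{pmatrix}I&0\\-Y&\Xi\end{pmatrix},\qquad A^g=g^{-1}Ag+g^{-1}dg=(g^{-1}A-dg^{-1})g .
\]
The curvature of $A^g$ is $g^{-1}\Theta g$. Condition (\ref{comp}) says that the last $M$ columns of $\Theta$ vanish and that column $l$ is a multiple of $d\xi_l$. This property is preserved by conjugation with $g$. So $A$ satisfies (\ref{comp}) if and only if $A^g$ does.

The lower rows of $g^{-1}$ are $(\Xi^{-1}Y,\ \Xi^{-1})$. They are eigenfunctions if and only if
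\begin{equation}\label{Ag}
A^g=\begin{pmatrix}d\xi\,v^0&d\xi\,\chi\\ S&0\end{pmatrix},\qquad S_{\alpha l}\in E_l .
\end{equation}
For such a matrix, the lower rows of the curvature are $(dS,0)$ and satisfy (\ref{comp}) automatically. The upper rows satisfy it if and only if the first two equations of (\ref{tri}) hold.

The identity $gA^g=Ag+dg$ reads
\[
v^0=v-uY,\quad\chi=u\,\Xi,\quad \hat q\,\Xi+d\Xi=-Yd\xi\,\chi,\quad \hat w-\hat q\,Y-dY=\Xi S-Yd\xi\,v^0,
\]
which is (\ref{BDT}). These formulae determine $\hat q$ and $\hat w$ with row $\alpha$ in $E_\alpha$ if and only if the last two equations of (\ref{tri}) hold. The normalization of $Y$ and $\Xi$ means that the lower rows of $g^{-1}$ are the eigenfunctions $\psi^\alpha$ of Step 2, which exist and are unique. This proves the correspondence in both directions.

It remains to find the free data. For $M=0$, eq.(\ref{comp}) imposes no condition on $\RR^2$. Steps 1 and 3 with ${\cal D}=\RR^2$, followed by item (b), therefore give a solution $v^0$ with any prescribed restriction to $\RR^2$. It is unique by the Lemma, since the difference of two solutions satisfies a homogeneous system (\ref{lin}) with the spaces $E_k+E_l$.

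For a column of $\chi$, apply the Lemma with $L_k=E_k$ and $B_{mk}=v^0_{km}d\xi_m$. Here (\ref{cc}) holds because the equation for $v^0$ is invariant under transposition. For the row $(Y_{\alpha\cdot},-\Xi_{\alpha\cdot})$, apply the Lemma with $L_j=E_\alpha+E'_j$ and with $B$ equal to the matrix (\ref{Ag}) in which $S=0$. Here (\ref{cc}) follows from the first two equations of (\ref{tri}).

\subsection{Item (e)}

Since $\varepsilon_1\wedge\varepsilon_2\neq0$, the forms $d\xi_k\wedge\varepsilon_1$ and $d\xi_k\wedge\varepsilon_2$ are independent. So (\ref{B1}) and (\ref{B2}) give
\[
u_{k\gamma}f_{\gamma\beta}=0,\qquad q^{(p)}_{\alpha\gamma}f_{\gamma\beta}=0\quad(\alpha\ne\gamma),
\]
with no summation. Suppose that $f_{\gamma\beta}\not\equiv0$ for some $\beta$. By analyticity, column $\gamma$ of $A$ vanishes off the diagonal. Then row $\gamma$ does not enter the equations (\ref{sys}) for the other rows. The entries $q^{(p)}_{\gamma\gamma}$ are functions of $\eta_\gamma$, and the remaining entries of row $\gamma$ satisfy linear equations with coefficients from the other rows.

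Delete row and column $\gamma$ for every such $\gamma$. What is left is a solution of (\ref{sys}) with $M\le2$ and $F_{\alpha\beta}=0$. If its block $u$ vanishes, then $v$ and $q$ solve completed systems with $M=0$ and $N=0$, respectively, and the equations for $w$ are linear.

Otherwise $u_{k\beta}\not\equiv0$ for some $k$ and $\beta$; let $l$ be the other index of the first kind. The forms $\varepsilon_\alpha\wedge d\xi_1$ and $\varepsilon_\alpha\wedge d\xi_2$ are independent. So (\ref{B3}) gives $f_{\alpha m}u_{m\gamma}=0$ for all $\alpha,m,\gamma$, and in particular $f_{\alpha k}=0$. If also $f_{\alpha l}\equiv0$ for all $\alpha$, we have a solution of (\ref{comp}).

If not, row $l$ of $u$ vanishes. The equation for $u_{l\beta}$ becomes $v_{lk}u_{k\beta}\,d\xi_k\equiv0$ modulo $E_l$, so $v_{lk}=0$. Thus row $l$ of $A$ vanishes off the diagonal. The fields outside row and column $l$ solve (\ref{comp}) with $N=1$, and column $l$ satisfies linear equations. This completes the proof of the Proposition.

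\begin{thebibliography}{99}

\bibitem{ZSh} V.E. Zakharov and A.B. Shabat, Funct. Anal. Appl. {\bf 8}, 226 (1974).

\bibitem{ZM} V.E. Zakharov and S.V. Manakov, Funct. Anal. Appl. {\bf 19}, 89 (1985).

\bibitem{Kaup} D.J. Kaup, Physica D {\bf 1}, 45 (1980).

\bibitem{FA} A.S. Fokas and M.J. Ablowitz, J. Math. Phys. {\bf 25}, 2494 (1984).

\bibitem{Nizh} L.P. Nizhnik, {\it Inverse Scattering Problems for Hyperbolic Equations}, Naukova Dumka, Kiev (1991); V.G. Tarasov and L.P. Nizhnik, Methods Funct. Anal. Topology {\bf 5}, no. 2, 44 (1999).

\bibitem{Cal} F. Calogero, in {\it What is Integrability?}, ed. V.E. Zakharov, Springer, 1 (1991).

\bibitem{ZS} A.I. Zenchuk and P.M. Santini, J. Phys. A {\bf 39}, 5825 (2006), nlin/0512062.

\bibitem{Z} A.I. Zenchuk, {\it New multidimensional partially integrable generalization of $S$-integrable $N$-wave equation}, nlin/0612048.

\bibitem{ZS3} A.I. Zenchuk and P.M. Santini, J. Phys. A {\bf 40}, 6147 (2007), nlin/0701031.

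\bibitem{Z10} A.I. Zenchuk, arXiv:1002.4980.

\bibitem{Z14} A.I. Zenchuk, J. Math. Phys. {\bf 55}, 121505 (2014), arXiv:1401.3929.

\bibitem{Z15} A.I. Zenchuk, arXiv:1511.04554.

\bibitem{Z17} A.I. Zenchuk, Theor. Math. Phys. {\bf 190}, 43 (2017), arXiv:1610.08211.

\bibitem{Dar} G. Darboux, {\it Le\c{c}ons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, Livre III, Ch. I, Gauthier-Villars, Paris (1910).

\bibitem{BJK} M. Benfield, H.K. Jenssen and I.A. Kogan, {\it On two theorems of Darboux}, arXiv:1709.07473.

\bibitem{MS} V.B. Matveev and M.A. Salle, {\it Darboux Transformations and Solitons}, Springer (1991).

\bibitem{ZMS} Y. Zeng, W.-X. Ma and Y. Shao, J. Math. Phys. {\bf 42}, 2113 (2001), nlin/0102003.

\bibitem{CDM} O. Chvartatskyi, A. Dimakis and F. M\"uller-Hoissen, {\it Self-consistent sources for integrable equations via deformations of binary Darboux transformations}, arXiv:1510.05166.

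\end{thebibliography}
\end{document}
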